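\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\dotU}{\dot{\mathbf U}}
\newcommand{\var}{\varepsilon}
\newcommand{\uU}{\underline U}
\newcommand{\uD}{\underline D}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}

\begin{document}
\title{Kostant's conjecture for odd orthogonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kostant's conjecture on the components of $V(\rho)\otimes V(\rho)$ for $\mathfrak{so}_{2n+1}$. More generally, we show that $V(m\rho)\otimes V(m\rho)$ contains $V(\lambda)$ for every $m\geq 1$ and every dominant $\lambda\leq 2m\rho$.
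\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g$ be a complex simple Lie algebra and let $\rho$ be half the sum of its positive roots. The exterior algebra $\Lambda\g$ is a direct sum of copies of $V(\rho)\otimes V(\rho)$ \cite{Ko}, and each component $V(\lambda)$ satisfies $\lambda\leq 2\rho$ in the dominance order. Kostant conjectured that, conversely, every dominant $\lambda\leq 2\rho$ occurs.

Berenstein and Zelevinsky proved the conjecture in type $A$ \cite{BZ1}. Chiriv\`i, Kumar and Maffei \cite{CKM} proved in all types that $V(d\lambda)$ occurs in $V(d\rho)\otimes V(d\rho)$, where $d$ is a saturation factor of $\g$. In simply-laced types one expects $d=1$. For $\mathfrak{so}_{2n+1}$ one may take $d=2$ \cite{BK,HS}, but $d=1$ is not a saturation factor when $n\geq 2$, so this route cannot reach the conjecture.

Partial results in the classical types include families of components obtained by Di Trani from Berenstein--Zelevinsky polytopes. More recently, Biswal and Jeralds have studied products of multiples of $\rho$ \cite{BJ}, Biswal and Polo have found components for Kac--Moody algebras \cite{BP}, and Fei has treated affine type $A$ \cite{F}. As far as we know, the conjecture has remained open for each of the series $B$, $C$ and $D$.

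\subsection{}
In this paper we settle the conjecture in type $B$, and for all multiples of $\rho$ at once. Our main result, Theorem \ref{thm:main}, states that for $\g=\mathfrak{so}_{2n+1}$, $m\geq 1$ and $\lambda$ dominant,
\[
V(\lambda)\subset V(m\rho)\otimes V(m\rho)\quad\Longleftrightarrow\quad \lambda\leq 2m\rho .
\]

We start from the idea on which the canonical basis of the modified quantum group $\dotU$ rests, due to Lusztig \cite[Part IV]{L93} and extended to quantum covering groups by Clark \cite{Cl}. The tensor product of a highest and a lowest weight module is a cyclic $\dotU$-module whose relations are compatible with canonical bases. This reduces the problem to finding one canonical basis element of $V(\lambda)$ of weight zero with all $\var_i\leq m$.

When $\lambda$ has $n$ nonzero parts, we find such an element in three steps. A greedy algorithm, which never makes a choice, solves a problem of type $A_{2n-1}$, and its output is therefore symmetric. We turn this output into two commuting nilpotent operators $x,y$ and record the ranks of the powers of $xy$. Finally, we round these ranks to the string coordinates of the desired element. The other weights are handled by induction on $n$.

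Several ingredients are borrowed. The algorithm fills in what amounts to a hive \cite{BZ1,KT}, and the commuting pairs are the nilpotent modules over the preprojective algebra of \cite{L91}. The rounding step is modelled on Speyer's skeps and their $L$-convexity \cite{Sp}, and the minimum in \eqref{eq:c} is that of the octahedron recurrence \cite{HK}.

We do not prove Kostant's conjecture in types $C$ and $D$. In type $C$ we obtain it for the weights all of whose parts are even (Proposition \ref{prop:C}).

\subsection{}
Section 2 reduces the problem to linear inequalities on string coordinates. Section 3 contains the construction in type $A$. In Section 4 we pass from commuting pairs to canonical basis elements. In Section 5 we prove the main theorem and draw some consequences.

\section{Tensor modules and canonical bases}

Here we fix notation and collect the facts about canonical bases which will be needed. All vector spaces are complex, and $0\in\N$. For a function $F$ on an interval of integers we write $\nabla F(j)=F(j)-F(j-1)$.

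\subsection{The root data}
Let $\g$ be $\mathfrak{so}_{2n+1}$ (type $B$) or $\mathfrak{sp}_{2n}$ (type $C$). We write weights as $\lambda=\sum\lambda_je_j$ and put $\varpi_j=e_1+\dots+e_j$, with $\varpi_0=0$. The simple roots are $\alpha_j=e_j-e_{j+1}$ for $j<n$, together with $\alpha_n=e_n$ in type $B$ and $\alpha_n=2e_n$ in type $C$. We have $\rho_j=n-j+\rho_n$, where $\rho_n=\frac12$ in type $B$ and $\rho_n=1$ in type $C$.

Fix $m\geq 1$. For a weight $\lambda$, set
\[
\beta_\lambda(j)=\sum_{i=1}^j(2m\rho_i-\lambda_i),\qquad 0\leq j\leq n .
\]
In type $B$, a dominant weight satisfies $\lambda\leq 2m\rho$ if and only if all $\beta_\lambda(j)$ lie in $\N$. In type $C$ one also requires $\beta_\lambda(n)$ to be even.

\subsection{The modules $N(\mu,\mu)$}
Let $\cB(\lambda)$ be the canonical basis of $V(\lambda)$, with its crystal structure.

\begin{proposition}\label{prop:mult}
The multiplicity of $V(\lambda)$ in $V(m\rho)\otimes V(m\rho)$ is the number of $b\in\cB(\lambda)$ of weight zero with $\var_i(b)\leq m$ for all $i$.
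\end{proposition}

\begin{proof}
We may work with the quantum group. As $w_0=-1$, the tensor product is isomorphic to $N(m\rho,m\rho)=V(m\rho)\otimes{}^\omega V(m\rho)$. By \cite[\S 23.3]{L93} or \cite[\S 3.5]{Cl},
\[
N(m\rho,m\rho)\cong \dotU 1_0\Big/\sum_{i}\sum_{s>m}\big(\dotU E_i^{(s)}1_0+\dotU F_i^{(s)}1_0\big).
\]
A homomorphism to $V(\lambda)$ is thus a vector of weight zero killed by every $E_i^{(m+1)}$, since such a vector is also killed by $F_i^{(m+1)}$. The kernel of $E_i^{(m+1)}$ is spanned by the dual canonical basis elements with $\var_i\leq m$ \cite[\S 5]{Ka}.
\end{proof}

We shall also use two standard facts.

\begin{lemma}\label{lem:semigroup}
\begin{enumerate}
\item If $V(\lambda)\subset V(\mu)^{\otimes 2}$ and $V(\lambda')\subset V(\mu')^{\otimes 2}$, then $V(\lambda+\lambda')\subset V(\mu+\mu')^{\otimes 2}$.
\item For $0\leq i\leq j\leq n$, we have $V(2\varpi_i)\subset V(\varpi_j)^{\otimes 2}$.
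\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply highest weight vectors in $\bigoplus_{\mu,\mu'}V(\mu)\otimes V(\mu')$, which is a domain under the Cartan product. For (2), the highest weight vector of $V(\varpi_j)$ generates a self-dual module over the semisimple subalgebra with simple roots $\alpha_{i+1},\dots,\alpha_n$. The invariant in its tensor square is a highest weight vector for $\g$ of weight $2\varpi_i$.
\end{proof}

\subsection{String coordinates}\label{subsec:string}
We use the reduced word $(i_1,\dots,i_{n^2})=(w_{n-1},\dots,w_1,w_0)$ for the longest element, made of the blocks
\[
w_k=(k+1,\dots,n-1,n,n-1,\dots,k+1).
\]
(From now on $w_0$ denotes this last block.) The string of $b$ is the tuple $(t_l)$ with $t_1=\var_{i_1}(b)$, $t_2=\var_{i_2}(\tilde e_{i_1}^{\,t_1}b)$, and so on. We write its entries in the block $w_k$ as
\[
(P^k_{k+1},\dots,P^k_{n-1},\,t^k,\,Q^k_{n-1},\dots,Q^k_{k+1}).
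\]
Put $Q^k_k=0$. Put $P^k_n=Q^k_n=t^k/2$ in type $B$, and $P^k_n=Q^k_n=t^k$ in type $C$.

By \cite[Proposition 1.5 and Theorem 6.1]{Li}, a tuple of integers is the string of some $b\in\cB(\lambda)$ if and only if
\begin{gather}
P^k_{k+1}\geq\dots\geq P^k_n=Q^k_n\geq\dots\geq Q^k_{k+1}\geq 0\quad\text{for all }k,\label{eq:cone}\\
t_l\leq\Big\langle\lambda-\sum_{l'>l}t_{l'}\alpha_{i_{l'}},\ \alpha_{i_l}^\vee\Big\rangle\quad\text{for all }l.\label{eq:path}
\end{gather}
The weight of $b$ is then $\lambda-\sum t_l\alpha_{i_l}$.

Berenstein and Zelevinsky \cite[Theorem 2.3 and \S 3]{BZ2} computed $\var_i$ in string coordinates:
\begin{equation}\label{eq:trail}
\var_i(b)=\max_{\gamma}\Big(-\sum_l\tfrac12\ang{\gamma_{l-1}+\gamma_l,\alpha_{i_l}}t_l\Big).
\end{equation}
Here $\gamma$ runs over the trails from $s_i\omega_i^\vee$ to the lowest weight in the fundamental module $V(\omega_i^\vee)$ of the Langlands dual algebra. We need only know that a trail is a sequence of weights of this module with $\gamma_{l-1}-\gamma_l\in\N\alpha_{i_l}^\vee$. The next lemma is a form of \cite[Theorem 2.4]{BZ2}, which we derive in our notation.

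\begin{lemma}\label{lem:eps}
We have $\var_n(b)=t^{n-1}$. For $0\leq k\leq n-2$, write $P,Q$ for $P^k,Q^k$ and $P',Q'$ for $P^{k+1},Q^{k+1}$. Then $\var_{k+1}(b)$ is at most the largest of the numbers
\begin{gather*}
P_j-P'_j,\qquad Q_{j-1}-Q'_{j-1},\\
P_{j-1}+Q'_{j-1}-P'_j-Q'_j,\qquad P_j+Q_j-P_{j-1}-Q'_{j-1},
\end{gather*}
where $k+2\leq j\leq n$.
\end{lemma}

\begin{proof}
The first claim holds because the word begins with $n$. For the second, $(w_{n-1},\dots,w_k)$ is a reduced word for the longest element of the Levi subalgebra with simple roots $\alpha_{k+1},\dots,\alpha_n$, so we may apply \eqref{eq:trail} to this subalgebra. A trail then runs from $e_{k+2}$ to $-e_{k+1}$ through the weights $\pm e_j$, and also $0$ in type $C$. Before the block $w_{k+1}$ it is constant and contributes nothing. A step $e_j\to e_{j+1}$, $-e_{j+1}\to -e_j$ or $e_n\to -e_n$ also contributes nothing. There are four possibilities in $w_{k+1}$.

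(a) The trail reaches $e_j$ and stays there. This contributes $Q'_{j-1}-P'_j-Q'_j$. In $w_k$ it must move at every opportunity, and contributes $P_{j-1}$.

(b) It reaches $e_j$, with $j<n$, and moves to $e_{j+1}$ only at the second letter $j$. The two blocks contribute $-P'_j$ and $P_j$.

(c) In type $C$, it stops at $0$. The two blocks contribute $-P'_n$ and $P_n$.

(d) It stops at $-e_j$, which contributes $-Q'_{j-1}$. In $w_k$ it moves to $-e_{j-1}$ at the first or at the second letter $j-1$, and the rest is forced. These contribute $Q_{j-1}$ and $P_j+Q_j-P_{j-1}$ respectively.
\end{proof}

\section{Balanced pairs in type $A$}

We now construct commuting operators on a graded space of prescribed dimension, with small top and small socle. For $p\in\N^r$, write $p[j,i)=p_j+\dots+p_{i-1}$.

\begin{definition}
A pair $p,q\in\N^r$ is {\em balanced} if $|p[i,i+l)-q[j,j+l)|\leq 1$ whenever both sums are defined. A function $F:\{0,\dots,r+1\}\to\N$ is {\em $(p,q)$-admissible} if $F(0)=F(r+1)=0$ and
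\[
\nabla F(i)-\nabla F(i+1)\leq p_i+q_i\quad\text{for }1\leq i\leq r.
\]
A {\em splitting} of $F$ is a pair $U,D\in\N^{r+1}$ with $U_i-D_i=\nabla F(i)$ for all $i$ and
\[
U_i\leq U_{i+1}+p_i,\qquad D_{i+1}\leq D_i+q_i\quad\text{for }1\leq i\leq r.
\]
\end{definition}

\subsection{The least splitting}

\begin{lemma}\label{lem:split}
Let $(p,q)$ be balanced and let $F$ be $(p,q)$-admissible. Then $F$ has a componentwise least splitting, and it satisfies $U_i\leq F(i)$ and $D_i\leq F(i-1)$.
\end{lemma}

\begin{proof}
Write $s_i=\nabla F(i)$ and set
\[
\uU_i=\max\Big(0,\ \max_{j\leq i}\big(s_j-p[j,i)\big)\Big),\qquad
\uD_i=\max\Big(0,\ \max_{j\geq i}\big(-s_j-q[i,j)\big)\Big).
\]
Every splitting has $U\geq\uU$ and $D\geq\uD$. It is therefore enough, for the first claim, to show that
\[
U=\max(\uU,\uD+s),\qquad D=U-s=\max(\uU-s,\uD)
\]
is a splitting. We have $\uU_{i+1}=\max(0,s_{i+1},\uU_i-p_i)$ and $\uD_{i+1}\geq\max(0,-s_{i+1})$, so
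\[
D_{i+1}=\max(\uD_{i+1},\ \uU_i-p_i-s_{i+1}).
\]
The first term is at most $\uD_i+q_i$. By admissibility, the second is at most $\uU_i-s_i+q_i$. Hence $D_{i+1}\leq D_i+q_i$. The inequality for $U$ follows from the symmetry
\begin{equation}\label{eq:reflect}
F(i)\leftrightarrow F(r+1-i),\qquad p_i\leftrightarrow q_{r+1-i},\qquad U_i\leftrightarrow D_{r+2-i}.
\end{equation}

Next we show that $\uU_i\leq F(i)$. Suppose that $j\leq i$ and $t=s_j-p[j,i)\geq 1$, and put $L=i-j$. Using in turn $F(j-1)\geq 0$, admissibility, and the balance condition, we get
\begin{align*}
F(i)\geq\sum_{l=j}^i s_l&\geq\sum_{l=j}^i\big(s_j-p[j,l)-q[j,l)\big)\\
&=(L+1)t+\sum_{l=1}^{L}\big(p[i-l,i)-q[j,j+l)\big)\geq (L+1)t-L\geq t.
\end{align*}
Thus $\uU_i\leq F(i)$, and by \eqref{eq:reflect} also $\uD_i\leq F(i-1)$. The bounds on $U$ and $D$ follow.
\end{proof}

\subsection{Multisegments}
A multisegment is a multiset of intervals $[i,j]\subset[1,r]$. We write $\nu_{ij}$ for the multiplicity of $[i,j]$, and put $\nu_{ij}=0$ unless $1\leq i\leq j\leq r$. Write $\bar\jmath=r+1-j$. We call a triple $(b,a,\beta)$ {\em symmetric} if $b_j=a_{\bar\jmath}$ and $\beta(j)=\beta(\bar\jmath)$ for all $j$.

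\begin{proposition}\label{prop:multiseg}
Let $(b,a)$ be balanced and let $\beta$ be $(b,a)$-admissible. There is a multisegment in which each $j$ lies in exactly $\beta(j)$ segments, and such that for $1\leq i\leq j\leq r$,
\begin{equation}\label{eq:ballot}
\sum_{j'\geq j}\nu_{ij'}\leq b_i+\sum_{j'>j}\nu_{i+1,j'},\qquad
\sum_{i'\leq i}\nu_{i'j}\leq a_j+\sum_{i'<i}\nu_{i',j-1}.
\end{equation}
If $(b,a,\beta)$ is symmetric, we may also require $\nu_{ij}=\nu_{\bar\jmath\,\bar\imath}$.
\end{proposition}

\begin{proof}
Let $(p,q,F)$ be as in Lemma \ref{lem:split}, with $r\geq1$ and least splitting $(U,D)$. Define new data, with $r-1$ in place of $r$, by
\[
p'_i=p_i,\qquad q'_i=q_{i+1},\qquad F'(i)=F(i+1)-U_{i+1}=F(i)-D_{i+1}.
\]
The pair $(p',q')$ is balanced. By the lemma $F'\geq0$, and hence $F'(0)=F'(r)=0$. Since $\nabla F'(i)=U_i-D_{i+1}$, the pair $(U_i,D_{i+1})_{1\leq i\leq r}$ satisfies the conditions for a splitting of $F'$. Adding its two inequalities shows that $F'$ is $(p',q')$-admissible. Moreover, the least splitting of $F'$ satisfies
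\[
U_i-U'_i=D_{i+1}-D'_i\geq 0 .
\]

Iterate this, starting from $(b,a,\beta)$, and let $U^d,D^d\in\N^{r+1-d}$ be the least splitting after $d$ steps. By the lemma, $U^d_{r+1-d}=D^d_1=0$. For $j=i+d\leq r$, put
\[
\nu_{ij}=U^d_i-U^{d+1}_i=D^d_{i+1}-D^{d+1}_i\in\N.
\]
Telescoping gives $\sum_{j'\geq j}\nu_{ij'}=U^d_i$ and $\sum_{i'\leq i}\nu_{i'j}=D^d_{i+1}$. So \eqref{eq:ballot} reads $U^d_i\leq U^d_{i+1}+b_i$ and $D^d_{i+1}\leq D^d_i+a_{i+d}$, which hold by construction. The number of segments starting at $i$, less the number ending at $i-1$, is $U^0_i-D^0_i=\nabla\beta(i)$. Hence $j$ lies in $\beta(j)$ segments.

The least splitting is unique, so the construction commutes with \eqref{eq:reflect}. This proves the last claim.
\end{proof}

\begin{remark}
Regard $a$ and $b$ as dominant weights of $\mathfrak{sl}_{r+1}$. Then \eqref{eq:ballot} gives the Littlewood--Richardson conditions for the tableau of shape $b$ with $\nu_{ij}$ entries $j+1$ in row $i$. Thus, for a balanced pair, $V(a)\otimes V(b)$ contains every $V(c)$ with $c\leq a+b$. The case $a=b=\rho$ is the theorem of \cite{BZ1}.
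\end{remark}

\subsection{Commuting pairs}
By a {\em commuting pair} we mean a finite-dimensional graded space $M=\bigoplus_{j=1}^rM_j$ with commuting operators $x$ and $y$ of degrees $1$ and $-1$. Its top is $M/(xM+yM)$ and its socle is $\ker x\cap\ker y$. We say that it is {\em bounded by $(b,a)$} if, in each degree $j$, the top has dimension at most $b_j$ and the socle has dimension at most $a_j$. Put
\begin{equation}\label{eq:ranks}
z=xy,\qquad R_k(j)=\dim z^kM_j\quad(k\geq0,\ 0\leq j\leq r+1).
\end{equation}

\begin{theorem}\label{thm:pair}
Let $(b,a)$ be balanced and let $\beta$ be $(b,a)$-admissible. There is a commuting pair bounded by $(b,a)$ with $R_0=\beta$. If $(b,a,\beta)$ is symmetric, we may also require $R_k(j)=R_k(\bar\jmath)$ for all $k$ and $j$.
\end{theorem}

\begin{proof}
Take the multisegment of Proposition \ref{prop:multiseg}. Let $M$ have basis vectors $v_i,\dots,v_j$ for each segment $[i,j]$, with $v_l$ of degree $l$, $xv_l=v_{l+1}$ for $l<j$, and $xv_j=0$. Let $Y$ be the vector space of all operators of degree $-1$ commuting with $x$. Each bound on the top or the socle is an open condition on $y\in Y$, so it suffices to satisfy them one at a time.

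Consider two segments $[i,j]$ and $[i',j']$ with $i'<i\leq j'+1\leq j$, with bases $v_l$ and $v'_l$. There is an {\em elementary map} in $Y$ which sends $v_l$ to $v'_{l-1}$, understood as zero if $l-1>j'$, and kills the other segments.

Fix $i$. By the first inequality in \eqref{eq:ballot} and Hall's marriage theorem, all but at most $b_i$ of the segments starting at $i$ can be matched with distinct segments which start at $i+1$ and end later. Let $y$ be the sum of the corresponding elementary maps. The first vectors of the matched segments starting at $i$ lie in $yM$, so the top has dimension at most $b_i$ in degree $i$.

Similarly, all but at most $a_j$ of the segments ending at $j$ can be matched with distinct segments which end at $j-1$ and start earlier. The sum of these elementary maps is injective on the span of the last vectors of the matched segments ending at $j$. This bounds the socle in degree $j$.

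Now take $y$ generic, so that all the bounds hold and each $R_k(j)$ takes its largest value on $Y$. Grade the dual space by $(M^*)_j=(M_{\bar\jmath})^*$. In the symmetric case $(M^*,x^t)\cong(M,x)$. Transposition then gives a bijection of $Y$ with itself which exchanges the functions $R_k(j)$ and $R_k(\bar\jmath)$. Hence their largest values agree.
\end{proof}

\section{Rank arrays}

In this section we isolate the inequalities satisfied by the numbers \eqref{eq:ranks}, and show that they suffice to produce a canonical basis element.

\subsection{The array of a commuting pair}

\begin{definition}
A {\em rank array} on $[0,\ell]$ with bounds $\sigma_1,\dots,\sigma_{\ell-1}$ is a sequence of functions $R_k:\{0,\dots,\ell\}\to\N$, $k\geq0$, with $R_k(0)=0$ and $R_k=0$ for large $k$, such that the following hold, where $h_k=R_k-R_{k+1}$.
\begin{enumerate}
\item[(R1)] $h_{k+1}(j)\leq h_k(i)$ whenever $|i-j|\leq1$.
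\item[(R2)] $\nabla R_k(j)-\nabla R_{k'}(j+1)\leq\sigma_j$ whenever $|k-k'|\leq 1$ and $0<j<\ell$.
\end{enumerate}
\end{definition}

Condition (R1) implies $h_k\geq0$, and also $h_k(j)\leq h_{k-j}(0)=0$ for $j\leq k$. Therefore
\begin{equation}\label{eq:vanish}
R_k(j)=0\quad\text{for }j\leq k.
\end{equation}

\begin{lemma}\label{lem:array}
For a commuting pair bounded by $(b,a)$, the numbers \eqref{eq:ranks} form a rank array on $[0,r+1]$ with bounds $a_j+b_j$.
\end{lemma}

\begin{proof}
The integer $h_k(j)$ is the number of Jordan blocks of the nilpotent operator $z$ on $z^kM_j$. The space $z^{k+1}M_j$ is contained in each of $xz^kM_{j-1}$, $z^kM_j$ and $yz^kM_{j+1}$. The number of blocks does not increase on passing to a subquotient, so (R1) holds.

Since $z^kM$ is both a submodule and a quotient of $M$, it is bounded by $(b,a)$. It therefore suffices to prove (R2) for $k,k'\in\{0,1\}$. Put $u=\dim yM_j$ and $u'=\dim yM_{j+1}$. We claim that
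\begin{align*}
R_0(j)-u'&\leq b_j+R_0(j-1)-u,&
u-R_1(j-1)&\leq b_j+u'-R_1(j),\\
R_0(j)-u&\leq a_j+R_0(j+1)-u',&
u'-R_1(j+1)&\leq a_j+u-R_1(j).
\end{align*}
For the first line, consider the maps
\[
x:(M/yM)_{j-1}\to(M/yM)_j,\qquad y:(yM/zM)_j\to(yM/zM)_{j-1}.
\]
Their cokernels are quotients of the top of $M$ in degree $j$. For the second line, consider
\[
x:(\ker y)_j\to(\ker y)_{j+1},\qquad y:(\ker x\cap yM)_j\to(\ker x\cap yM)_{j-1}.
\]
Their kernels lie in the socle of $M$ in degree $j$. Counting dimensions proves the claim.

The four inequalities say that $\nabla R_k(j)-b_j\leq u'-u\leq\nabla R_{k'}(j+1)+a_j$ for $k,k'\in\{0,1\}$. This gives (R2).
\end{proof}

\subsection{Rounding}
Let $(R_k)$ be a rank array on $[0,n]$ with all bounds equal to $2m$. Let $g_k^+(j)$ and $g_k^-(j)$ be the larger and the smaller of $\nabla R_k(j)$ and $\nabla R_{k+1}(j)$. For $0\leq j<n$, define
\begin{equation}\label{eq:c}
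c_k(j)=\min\big(R_k(j)+R_{k+1}(j+1),\ R_k(j+1)+R_{k+1}(j)\big),
\end{equation}
and put $S_k(j)=\lfloor c_k(j)/2\rfloor$. By \eqref{eq:vanish}, $S_k(k)=0$ for $k<n$.

\begin{lemma}\label{lem:round}
We have
\begin{gather}
g^+_k(j)-m\leq\nabla S_k(j)\leq g_k^-(j+1)+m\qquad(0<j<n),\label{eq:horizontal}\\
h_{k+1}(i)\leq S_k(j)-S_{k+1}(j)\leq h_k(i)\qquad(0\leq j<n,\ i\in\{j,j+1\}).\label{eq:vertical}
\end{gather}
\end{lemma}

\begin{proof}
We can write $c_k(j)$ in four ways:
\begin{align*}
c_k(j)&=R_k(j)+R_{k+1}(j)+g^-_k(j+1)\\
&=R_k(j+1)+R_{k+1}(j+1)-g_k^+(j+1)\\
&=R_{k+1}(j)+R_{k+1}(j+1)+\min\big(h_k(j),h_k(j+1)\big)\\
&=R_k(j)+R_k(j+1)-\max\big(h_k(j),h_k(j+1)\big).
\end{align*}
It follows that
\begin{align*}
\nabla c_k(j)&=g_k^+(j)+g_k^-(j+1),\\
c_k(j)-c_{k+1}(j)&=\min\big(h_k(j),h_k(j+1)\big)+\max\big(h_{k+1}(j),h_{k+1}(j+1)\big).
\end{align*}
By (R2) and (R1), the asserted inequalities hold with $c/2$ in place of $S$. Finally, if $s-s'$ lies in a closed interval with integer endpoints, then so does $\lfloor s\rfloor-\lfloor s'\rfloor$.
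\end{proof}

\subsection{The canonical basis element}

\begin{theorem}\label{thm:criterion}
Let $\lambda\leq 2m\rho$ be dominant. Let $(R_k)$ be a rank array on $[0,n]$ with all bounds equal to $2m$ and with $R_0=\beta_\lambda$. Suppose that, for all $k$,
\begin{enumerate}
\item[(B)] in type $B$, $\nabla R_k(n)\leq m-1$;
\item[(C)] in type $C$, $\nabla R_k(n)\leq 2m$ and $R_k(n)$ is even.
\end{enumerate}
Then $V(\lambda)\subset V(m\rho)\otimes V(m\rho)$.
\end{theorem}

\begin{proof}
For $0\leq k\leq j<n$, define
\begin{gather*}
Q^k_j=m(j-k)-R_k(j)+S_k(j),\qquad P^k_j=2m\rho_{k+1}-h_k(j)-Q^k_j,\\
P^k_n=Q^k_n=m\rho_{k+1}-\tfrac12h_k(n).
\end{gather*}
Then $Q^k_k=0$, and the auxiliary entry $P^k_k$ equals $2m\rho_{k+1}$. With the conventions of \S\ref{subsec:string} this is a tuple of integers, by the parity assumption in type $C$. We show that it is the string of an element counted in Proposition \ref{prop:mult}.

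\emph{The weight.}
Let $\lambda^k$ have coordinates $\lambda^k_j=0$ for $j\leq k$ and $\lambda_j^k=2m\rho_j-\nabla R_k(j)$ for $j>k$. Thus $\lambda^0=\lambda$ and $\lambda^n=0$. By \eqref{eq:vanish}, the sum of the first $j$ coordinates of $\lambda^k-\lambda^{k+1}$ is $0$ for $j\leq k$, and is $2m\rho_{k+1}-h_k(j)=P^k_j+Q^k_j$ for $j>k$. Hence the sum of the $t_l\alpha_{i_l}$ over the block $w_k$ is $\lambda^k-\lambda^{k+1}$, and the total is $\lambda$.

\emph{The inequalities \eqref{eq:cone}.}
Fix $k$ and drop the superscript on $P$ and $Q$. For $k<j<n$,
\[
Q_j-Q_{j-1}=m+\nabla S_k(j)-\nabla R_k(j),\qquad
P_{j-1}-P_j=m+\nabla S_k(j)-\nabla R_{k+1}(j).
\]
So \eqref{eq:horizontal} gives
\begin{align}
0\leq Q_j-Q_{j-1}&\leq 2m-\nabla R_k(j)+\nabla R_k(j+1),\label{eq:Q}\\
0\leq P_{j-1}-P_j&\leq 2m-\nabla R_{k+1}(j)+\nabla R_{k+1}(j+1).\label{eq:P}
\end{align}
For $j=n$, put $\delta=\frac12\big(R_k(n)+R_{k+1}(n)\big)-S_k(n-1)$. Then
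\[
Q_n-Q_{n-1}=m\rho_n+\delta-\nabla R_k(n),\qquad
P_{n-1}-P_n=m\rho_n+\delta-\nabla R_{k+1}(n).
\]
Let $g=g_k^+(n)$, so that $c_k(n-1)=R_k(n)+R_{k+1}(n)-g$. We have $\delta=g/2$ if this number is even, and $\delta=(g+1)/2$ otherwise. By (B) and (C), $g\leq 2m\rho_n$. Equality can occur only in type $C$, and then $c_k(n-1)$ is even. In every case $g-m\rho_n\leq\delta\leq m\rho_n$, and therefore
\begin{equation}\label{eq:wall}
0\leq Q_n-Q_{n-1}\leq\lambda^k_n,\qquad 0\leq P_{n-1}-P_n.
\end{equation}
The lower bounds in \eqref{eq:Q}--\eqref{eq:wall} prove \eqref{eq:cone}.

\emph{The inequalities \eqref{eq:path}.}
By the computation of the weight, the inequalities for the entries $Q_j$ and $t^k$ are
\[
Q_j-Q_{j-1}\leq\lambda^k_j-\lambda^k_{j+1},\qquad Q_n-Q_{n-1}\leq\lambda^k_n .
\]
These are the upper bounds in \eqref{eq:Q} and \eqref{eq:wall}. The inequality for the entry $P_j$ is
\[
P_j\leq\ang{\lambda^{k+1}+P_{k+1}\alpha_{k+1}+\dots+P_j\alpha_j,\ \alpha_j^\vee}.
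\]
For $j>k+1$ it reads $P_{j-1}-P_j\leq\lambda^{k+1}_j-\lambda^{k+1}_{j+1}$, which is \eqref{eq:P}. For $j=k+1$ it reads $P_{k+1}\geq\lambda^{k+1}_{k+2}$. This is again \eqref{eq:P}, because $P_k=2m\rho_{k+1}$ and $\nabla R_{k+1}(k+1)=0$.

Our tuple is thus the string of an element $b\in\cB(\lambda)$ of weight zero.

\emph{The bounds on $\var_i$.}
Since $h_{n-1}(n)\geq0$, we have $\var_n(b)=t^{n-1}\leq m$. Let $k\leq n-2$ and put $T=S_k-S_{k+1}$. The numbers in Lemma \ref{lem:eps} are
\begin{align*}
P_j-P'_j&=m+h_{k+1}(j)-T(j)\qquad(j<n),\\
P_n-P'_n&=m-\tfrac12\big(h_k(n)-h_{k+1}(n)\big),\\
Q_{j-1}-Q'_{j-1}&=m-h_k(j-1)+T(j-1),\\
P_{j-1}+Q'_{j-1}-P'_j-Q'_j&=m+h_{k+1}(j)-T(j-1),\\
P_j+Q_j-P_{j-1}-Q'_{j-1}&=m-h_k(j)+T(j-1).
\end{align*}
Each is at most $m$, by \eqref{eq:vertical} and (R1). Hence $\var_i(b)\leq m$ for all $i$.
\end{proof}

\section{The components of $V(m\rho)\otimes V(m\rho)$}

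We can now assemble the proof. Until \S\ref{subsec:C}, we take $\g=\mathfrak{so}_{2n+1}$.

\subsection{Weights of full length}

\begin{proposition}\label{prop:full}
If $\lambda\leq 2m\rho$ is dominant and $\lambda_n\geq1$, then $V(\lambda)\subset V(m\rho)\otimes V(m\rho)$.
\end{proposition}

\begin{proof}
Let $r=2n-1$. Put $a_j=b_j=m$ for $j\neq n$, and $a_n=b_n=m-1$. Any $l$ consecutive entries have sum $ml$ or $ml-1$, so $(b,a)$ is balanced. Put $\beta(j)=\beta(2n-j)=\beta_\lambda(j)$ for $0\leq j\leq n$. Then
\[
\nabla\beta(j)-\nabla\beta(j+1)=
\begin{cases}
2m-(\lambda_j-\lambda_{j+1})&\text{if }j<n,\\
2m-2\lambda_n&\text{if }j=n.
\end{cases}
\]
So $\beta$ is $(b,a)$-admissible, and $(b,a,\beta)$ is symmetric.

By Theorem \ref{thm:pair} and Lemma \ref{lem:array}, there is a rank array on $[0,2n]$ with bounds $a_j+b_j$, with $R_0=\beta$, and with $R_k(j)=R_k(2n-j)$. By this symmetry, (R2) at $j=n$ gives $2\nabla R_k(n)\leq 2m-2$. Theorem \ref{thm:criterion} now applies to the restriction of the array to $[0,n]$.
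\end{proof}

\begin{example}
Let $n=2$, $m=1$ and $\lambda=(1,1)$. Then $a=b=(1,0,1)$ and $\beta=(0,2,2,2,0)$. The algorithm gives $U^0=(2,1,1,0)$, $U^1=(1,0,0)$ and $U^2=(1,0)$, so the segments are $[1,1]$, $[2,2]$, $[3,3]$ and $[1,3]$. Here $z=0$ and $S_0(1)=1$. The string for the word $(2,1,2,1)$ is $(1,1,1,0)$, and the resulting element of $\cB(\lambda)$ has $\var_1=0$ and $\var_2=1$.
\end{example}

\subsection{Raising the rank}
Let $n\geq2$, and write $V'(\cdot)$ for the simple modules of $\g'=\mathfrak{so}_{2n-1}$.

\begin{lemma}\label{lem:rank}
Let $\kappa$ and $\lambda$ be partitions with at most $n-1$ parts, and let
\[
\mu'=\kappa+\tfrac m2\varpi_{n-1},\qquad \mu=\kappa+\tfrac m2\varpi_n .
\]
If $V'(\lambda)\subset V'(\mu')\otimes V'(\mu')$, then $V(\lambda)\subset V(\mu)\otimes V(\mu)$.
\end{lemma}

\begin{proof}
Write the vector representation of $\g$ as an orthogonal sum $W=W'\oplus H$, where $H$ has weights $\pm e_n$, and take $\g'=\mathfrak{so}(W')$. The spin module splits as $\Sigma=\Sigma_+\oplus\Sigma_-$ according to the sign of the last coordinate of a weight. Each summand is a spin module for $\g'$.

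Realize $V(\lambda)$ in $W^{\otimes|\lambda|}$ and $V(\mu)$ in $W^{\otimes|\kappa|}\otimes\Sigma^{\otimes m}$, using tensor products of highest weight vectors of the $\Lambda^jW$, $j<n$, and of $\Sigma$. Under $\g'$, the highest weight vector of $V(\lambda)$ generates $V'(\lambda)\subset W'^{\otimes|\lambda|}$. The vectors of weights $\mu$ and $s_n\mu$ in $V(\mu)$ generate copies of $V'(\mu')$ in $W'^{\otimes|\kappa|}\otimes\Sigma_\pm^{\otimes m}$. All these modules are self-dual. By complete reducibility it is therefore enough to prove the following, for every $N$: each $\g'$-invariant functional on
\[
W'^{\otimes N}\otimes(\Sigma_+\otimes\Sigma_-)^{\otimes m}
\]
is the restriction of a $\g$-invariant functional on $W^{\otimes N}\otimes(\Sigma\otimes\Sigma)^{\otimes m}$.

Define $\gamma_l:\Sigma\otimes\Sigma\to\Lambda^lW$ by $(\gamma_l(s\otimes s'),w)=(s,w\cdot s')$, using the invariant forms and Clifford multiplication. Define $\gamma'_l:\Sigma_+\otimes\Sigma_-\to\Lambda^lW'$ by the same formula. The invariant form pairs $\Sigma_+$ perfectly with $\Sigma_-$. As $\dim W'$ is odd, the even and the odd part of its Clifford algebra each map onto $\operatorname{End}(\Sigma_-)$. So both $(\gamma'_l)_{l\text{ even}}$ and $(\gamma'_l)_{l\text{ odd}}$ are injective.

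Apply $\gamma'_{l_1},\dots,\gamma'_{l_m}$ to the $m$ factors, with $l_1\equiv N$ modulo $2$ and the other $l_i$ even. The resulting tensors have even degree, so their $SO(W')$-invariants are $O(W')$-invariant. By the first fundamental theorem for the orthogonal group \cite[\S 5.3]{GW}, every $\g'$-invariant functional is a linear combination of complete contractions $\Gamma$ of such tensors.

The same pattern of contractions, with $\gamma_l$ in place of $\gamma'_l$, defines a $\g$-invariant functional $\tilde\Gamma$. On $\Sigma_+\otimes\Sigma_-$ the last coordinate of the weight is zero, and $\Lambda^2H$ acts on $\Sigma_-$ by scalars. Hence $\gamma_l$ restricts to $\gamma'_l+\gamma'_{l-2}\wedge\eta_l$ for some $\eta_l\in\Lambda^2H$. Since $H$ is orthogonal to $W'$, it follows that $\tilde\Gamma$ restricts to $\Gamma$ plus a combination of complete contractions with smaller $\sum l_i$. By induction on $\sum l_i$, every $\Gamma$ is a restriction.
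\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\g=\mathfrak{so}_{2n+1}$, let $m\geq1$, and let $\lambda$ be a dominant weight. Then $V(\lambda)$ occurs in $V(m\rho)\otimes V(m\rho)$ if and only if $\lambda\leq 2m\rho$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. We prove that it is sufficient by induction on $n$, the case $n=1$ being the Clebsch--Gordan formula. By Proposition \ref{prop:full} we may assume that $\lambda_n=0$. Let $\rho'$ be half the sum of the positive roots of $\g'$, so that $\rho'_j=\rho_j-1$ for $j<n$.

Regard $\lambda$ as a Young diagram with infinitely many columns of height $0$. Remove the tallest pair of columns of equal height, and do this $m$ times. We obtain
\[
\lambda=\lambda'+2\varpi_{d_1}+\dots+2\varpi_{d_m},\qquad n-1\geq d_1\geq\dots\geq d_m\geq0,
\]
where $\lambda'$ has at most one column of each height greater than $d_m$. For $j\leq d_m$ we have $2m\rho'_j-\lambda'_j=2m\rho_j-\lambda_j$. For $d_m<j<n$ we have
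\[
\lambda'_j\leq n-j\leq m(2n-1-2j)=2m\rho'_j .
\]
All partial sums of $2m\rho'-\lambda'$ are therefore nonnegative, that is, $\lambda'\leq 2m\rho'$.

By induction $V'(\lambda')\subset V'(m\rho')^{\otimes2}$. Lemma \ref{lem:rank} gives $V(\lambda')\subset V(m\rho-m\varpi_{n-1})^{\otimes 2}$. By Lemma \ref{lem:semigroup} (2), $V(2\varpi_{d_i})\subset V(\varpi_{n-1})^{\otimes2}$ for each $i$. Combining these inclusions by Lemma \ref{lem:semigroup} (1) completes the proof.
\end{proof}

Since $\Lambda\g$ is the sum of $2^n$ copies of $V(\rho)\otimes V(\rho)$ \cite{Ko}, the case $m=1$ gives the conjecture in its original form.

\begin{corollary}
The simple components of the exterior algebra of $\mathfrak{so}_{2n+1}$ are precisely the $V(\lambda)$ with $\lambda\leq2\rho$.
\end{corollary}

\begin{remark}
For the quantum covering group of $\mathfrak{osp}(1|2n)$, at either value $\pi=\pm1$, integrable modules in category $\mathcal O$ are completely reducible and the simple ones have the Weyl characters of type $B_n$ \cite{CHW}. So Theorem \ref{thm:main} also lists the components of the modules $N(m\rho,m\rho)$ of \cite{Cl} in this type.
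\end{remark}

\subsection{The symplectic case}\label{subsec:C}
The parity condition in Theorem \ref{thm:criterion} prevents us from repeating the proof of Proposition \ref{prop:full} in type $C$. It can be met by adding an array to its mirror image, in the spirit of the restriction from $SL_{2n}$ to $Sp_{2n}$ in \cite{BK}. This gives a partial result.

\begin{proposition}\label{prop:C}
Let $\g=\mathfrak{sp}_{2n}$. If $\lambda\leq2\rho$ is dominant and all $\lambda_j$ are even, then $V(\lambda)\subset V(\rho)\otimes V(\rho)$.
\end{proposition}

\begin{proof}
Let $m=1$ and $r=2n-1$. Put $a_j=1$ for $j\in\{\dots,n-3,n-1,n,n+2,n+4,\dots\}$ and $a_j=0$ otherwise, and put $b_j=a_{2n-j}$. Any $l$ consecutive entries of $a$ or $b$ have sum $\lfloor l/2\rfloor$ or $\lfloor l/2\rfloor+1$, so $(b,a)$ is balanced. We have $a_j+b_j=1$ for $j\neq n$, and $a_n+b_n=2$. It follows that the integer-valued function given by $\beta(j)=\beta(2n-j)=\beta_\lambda(j)/2$, for $j\leq n$, is $(b,a)$-admissible.

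Let $(R_k)$ be the rank array provided by Theorem \ref{thm:pair} and Lemma \ref{lem:array}, and put $\tilde R_k(j)=R_k(j)+R_k(2n-j)$. This is a symmetric rank array on $[0,2n]$, with bounds $2$ for $j\neq n$ and $4$ for $j=n$. Hence $\nabla\tilde R_k(n)\leq2$. Moreover $\tilde R_k(n)$ is even, and $\tilde R_0=\beta_\lambda$ on $[0,n]$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\end{document}
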